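\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}
\usepackage{booktabs}
\usepackage{mdframed}
\Crefname{claim}{Claim}{Claims}
\Crefname{observation}{Observation}{Observations}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\td}{\textsf{\textup{td}}}
\newcommand{\scl}{\operatorname{sc}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\probdef}[3]{\begin{mdframed}\textsc{#1}\begin{description}
\item[Given] #2 \item[Question] #3\end{description}\end{mdframed}}

\title{Ramsey Pruning over the Reals: Geometric Thickness, Obstacle Number, and RAC Drawings Parameterized by Treedepth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Ramsey Pruning over the Reals}
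\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Fixed parameter tractability}
\keywords{treedepth, Ramsey pruning, graph drawing, real closed fields}

\begin{document}
\maketitle

\begin{abstract}
We study problems that ask for a representation of a graph $G$ with real coordinates. Several central problems of this kind are known to be fixed-parameter tractable w.r.t.\ the vertex cover number, while their complexity w.r.t.\ the treedepth of $G$ has remained open. We give linear-time fixed-parameter algorithms, parameterized by treedepth alone, for
\begin{itemize}
\item computing the geometric thickness,
\item minimizing the number of bends in a right-angle crossing (RAC) drawing, and
\item computing the obstacle number.
\end{itemize}
All three follow from one metatheorem. It applies to every property that can be expressed by guessing relations and real coordinates and then testing polynomial inequalities on all tuples of a fixed length. We show that on structures of bounded treedepth, the forbidden induced substructures of such a property can be computed. The proof carries the Ramsey Pruning technique over to real closed fields.
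\end{abstract}

\section{Introduction}

Many graph classes are defined by the existence of a geometric representation. A graph has \emph{geometric thickness} at most $\ell$ if it has a straight-line drawing whose edges can be split into $\ell$ crossing-free layers~\cite{DEH}. In a \emph{right-angle crossing (RAC) drawing}, edges are polylines that may only cross orthogonally~\cite{DEL}. The \emph{obstacle number} is the least number of polygons that realize the graph as a visibility graph of points~\cite{AKL}. Such representations are hard to find: testing for geometric thickness two is NP-hard~\cite{DGM}, and testing for a straight-line RAC drawing is $\exists\RR$-complete~\cite{Schaefer}.

The known fixed-parameter algorithms for these problems use very restrictive parameters. Geometric thickness is tractable w.r.t.\ the vertex cover number and w.r.t.\ the feedback edge number~\cite{GT}. The obstacle number is tractable w.r.t.\ the vertex cover number~\cite{Balko}. RAC drawings with at most $b$ bends in total can be found when the parameter is the feedback edge number, or $b$ plus the vertex cover number or neighborhood diversity~\cite{Brand}. Depian, Fink, Firbas, Ganian, and N\"ollenburg~\cite{GT} leave other structural parameters open for geometric thickness, and they name treedepth as an obstacle common to all three problems. Brand, Ganian, R\"oder, and Schager~\cite{Brand} leave open whether $b$ can be dropped from their parameterization, and whether treedepth plus $b$ suffices.

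Problems with purely combinatorial solutions are now much better understood. The \emph{Ramsey Pruning} technique~\cite{DFGS,GR} extracts a homogeneous part from a hypothetical solution of a pruned instance and rebuilds a solution of the whole instance from that part. Depian, Fink, Firbas, Ganian, N\"ollenburg, and Sieper~\cite{PA} applied it to all vertex ordering problems defined by a forbidden pattern, parameterized by vertex integrity plus the pattern size. Depian, Ganian, Greilhuber, Gr\"undel, and Wietheger~\cite{SNP} then obtained a uniform algorithm for all of \emph{Strict NP} (SNP) parameterized by treedepth, which covers stack number, queue number, and twin-width. However, their theorem does not provide coordinates. An SNP sentence can guess an orientation for every triple of vertices, but no finite list of forbidden subconfigurations ensures that the guess comes from actual points~\cite{BS}.

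In this paper, we remove this limitation. We consider \emph{real SNP}, in which a sentence may also guess a bounded number of real numbers per element and test polynomial inequalities in them (see \Cref{sec:prelim}). Our main result (\Cref{thm:main}) is that the forbidden induced substructures of bounded treedepth can be computed for every such sentence. We obtain linear-time fixed-parameter algorithms, parameterized by treedepth alone, for
\begin{itemize}
\item geometric thickness (\Cref{thm:gt});
\item RAC drawings with an arbitrary bend budget $b$ (\Cref{thm:rac}), which answers both of the above questions of Brand et al.; and
\item the obstacle number (\Cref{thm:obs}), for which we also prove an upper bound of $4^{\td(G)}$.
\end{itemize}
To our knowledge, none of the three was known to be fixed-parameter tractable even w.r.t.\ vertex integrity. \Cref{tab:results} compares our results with earlier work.

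\begin{table}[t]
\caption{Parameters that yield fixed-parameter tractability. We write vc, fen, and nd for the vertex cover number, the feedback edge number, and the neighborhood diversity.}
\label{tab:results}
\centering
\begin{tabular}{lll}
\toprule
Problem & Previously & This paper\\
\midrule
Geometric thickness & vc; fen~\cite{GT} & $\td$ (\Cref{thm:gt})\\
RAC drawing with $b$ bends & $\mathrm{vc}+b$; $\mathrm{nd}+b$; fen~\cite{Brand} & $\td$ (\Cref{thm:rac})\\
Obstacle number & vc~\cite{Balko} & $\td$ (\Cref{thm:obs})\\
Geometric $k$-planarity & $\td$ for $k=1$; $\mathrm{fen}+k$~\cite{Firbas} & $\td+k$ (\Cref{cor:more})\\
Model checking & $\td+|\Phi|$ for SNP~\cite{SNP} & $\td+|\Phi|$ for real SNP (\Cref{cor:alg})\\
\bottomrule
\end{tabular}
\end{table}

Three remarks delimit these results. First, well-quasi-ordering~\cite{Ding} already gives a \emph{non-uniform} algorithm for every hereditary property on graphs of bounded treedepth. It provides neither a way to find that algorithm nor a computable bound on its running time. As in~\cite{SNP}, the problem is to obtain one algorithm with a computable bound. Second, the bound that we obtain is computable, but we have no closed form for it. Third, unless $\mathrm{P}=\mathrm{NP}$, treedepth cannot be replaced by pathwidth in the metatheorem: geometric $1$-planarity is expressible in real SNP and is NP-complete on graphs of bounded pathwidth~\cite{Firbas}.

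\subparagraph*{Organization of the Paper.}
\Cref{sec:prelim} fixes the notation, and \Cref{sec:overview} states the results and outlines the proof. \Cref{sec:systems} contains the core of the argument, a decision procedure for polynomial constraints indexed by trees. We derive the metatheorem in \Cref{sec:prune} and its applications in \Cref{sec:apps}. We close with open questions in \Cref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Its roots have depth~$1$. The \emph{treedepth} $\td(G)$ is the least possible maximum depth of such a forest. A depth-first search forest is an elimination forest of depth less than $2^{\td(G)}$, and the treewidth of $G$ is less than $\td(G)$~\cite{Sparsity}. The treedepth of a relational structure is that of its Gaifman graph.

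\subparagraph*{Real Closed Fields.}
A \emph{formula} is a first-order formula in the language of ordered rings, without parameters. A map is \emph{definable} if it is total and its graph is given by a formula. We regard rational functions over $\QQ$ as definable by giving them the value $0$ where they are undefined. Besides the compactness theorem, we use two standard facts.
\begin{description}
\item[Tarski's theorem~\cite{BPR}.] From any formula one can compute a Boolean combination of polynomial sign conditions that is equivalent to it in all real closed fields. In particular, all real closed fields satisfy the same sentences, and these sentences are decidable.
\item[Definable choice~{\cite[Chapter~6]{vdD}}.] For every formula $\theta(y,x)$, where $x$ and $y$ are tuples, there is a definable map $f$ such that $\exists x\,\theta(y,x)$ implies $\theta(y,f(y))$ in all real closed fields.
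\end{description}

\subparagraph*{Real SNP.}
A \emph{real SNP sentence} over a finite relational signature has the form
\[
\Phi=\exists S_1\cdots\exists S_s\ \ \exists c\in\RR^d\ \ \exists X\colon V\to\RR^d\ \ \forall v_1\cdots\forall v_k\in V\colon\ \psi .
\]
Here $V$ is the universe of the input structure, and $S_1,\dots,S_s$ are \emph{guessed} relations on $V$ of arbitrary arity. The condition $\psi$ is a Boolean combination of
\begin{itemize}
\item atoms in $v_1,\dots,v_k$ that use equality, input relations, or guessed relations, and
\item formulas in the coordinates of $c,X(v_1),\dots,X(v_k)$.
\end{itemize}
We may assume that $k$ is at least every arity. Real SNP is a fragment of the existential second-order logic over the reals of Gr\"adel and Meer~\cite{GM}, and the case $d=0$ is SNP. Real SNP sentences are preserved under induced substructures. By Tarski's theorem, the following problem is decidable.

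\probdef{Real SNP Model Checking}{A finite structure $\St$ and a real SNP sentence $\Phi$.}{Does $\St$ satisfy $\Phi$?}

\subparagraph*{Tree Codes.}
A \emph{$\Sigma$-tree} is a finite rooted tree with node labels from a finite alphabet $\Sigma$. Its root has depth $0$. A \emph{subtree} is a non-empty set of nodes closed under taking ancestors, and the \emph{branch} at a node consists of that node and its descendants. We write $T\le T'$ if $T$ is isomorphic to a subtree of $T'$. By Higman's lemma and induction on $h$, the relation $\le$ is a well-quasi-order on $\Sigma$-trees of height at most $h$~\cite{Ding}.

A \emph{tree code} of height $h$ is a finite table that turns each such tree $T$ into a structure $\St(T)$ as follows. The elements are the nodes whose labels lie in a designated subset of $\Sigma$. Whether a tuple belongs to a relation depends only on the isomorphism type of the smallest subtree containing the tuple, with the entries of the tuple named. Thus $T\le T'$ implies that $\St(T)$ is isomorphic to an induced substructure of $\St(T')$.

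For a given signature and $h$, one tree code produces all structures of treedepth at most $h$. Indeed, add a common root above an elimination forest, and label each element by the isomorphism type of the structure induced on its root path, listed from the top down. Every tuple of a relation lies on a root path and can be read off the label of its deepest entry. The tree-models that define \emph{shrub-depth}~\cite{Shrub} are tree codes as well.

\section{Technical Overview}
\label{sec:overview}

Our main result makes the finiteness of the obstruction set effective.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
Given a real SNP sentence $\Phi$ and an integer $h$, one can compute an integer $N$ with the following property. A structure of treedepth at most $h$ satisfies $\Phi$ if and only if all of its induced substructures with at most $N$ elements do. More generally, this holds for the structures produced by any given tree code.
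\end{restatable}

\begin{restatable}{corollary}{coralg}
\label{cor:alg}
\textsc{Real SNP Model Checking} can be solved in time $f(|\Phi|,\td(\St))\cdot|\St|$ for a computable function $f$. If $\Phi$ uses additional unary symbols $U_1,\dots,U_q$, then within the same time one can minimize $\sum_j w_j|U_j|$ over all choices of these sets that satisfy $\Phi$, for fixed integer weights $w_j$.
\end{restatable}

\subparagraph*{Pruning.}
We use the standard reduction rule that keeps only $m$ out of many isomorphic branches of an elimination forest. The task is to find a value of $m$ for which the rule is safe. Such a value exists by well-quasi-ordering. To recognize it, we must decide whether a given instance stays positive when certain branches are copied arbitrarily often. This outer layer (\Cref{sec:prune}) follows the scheme of~\cite{SNP}. It is also an instance of the method of Valk and Jantzen~\cite{VJ}, who compute finite bases by testing limit objects.

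\subparagraph*{Why Homogeneity Is Not Enough.}
For vertex orders, the key step of~\cite{PA} shows that a homogeneous subsolution consists of ascending and descending blocks. Further copies can then be inserted block by block. With real coordinates, such an insertion may be impossible. Suppose that the copies carry numbers with $0\le a_i$ and $a_i+1\le a_j\le 10^6$ for $i<j$. There are long solutions in which all pairs behave alike, but no arbitrarily long ones. Nor can we ask for an infinite real solution. As observed in~\cite{BM}, the constraints $0<a_i$ and $a_i+1\le a_j\le 2a_i$ have solutions of every finite length and no infinite one.

\subparagraph*{Blueprints.}
The second example is solved by $a_i=T+t_i$, where $t_1\ll t_2\ll\dots\ll T$ are numbers of very different magnitudes. We show that every system that is solvable for arbitrarily many copies has a solution of this kind. Each copy owns boundedly many huge numbers, and its coordinates are a fixed semialgebraic function of the numbers owned by itself and its ancestors. It is the \emph{magnitudes} of these numbers that are ordered in a uniform way, like the ascending and descending blocks of~\cite{PA}. Such an order extends to any number of copies, and the constraints can be verified by comparing leading monomials. We call this finite description a \emph{blueprint}.

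To find a blueprint, we take a homogeneous solution in a non-Archimedean field and process the tree from the leaves upwards. On each level, we sacrifice a few children of every node and hand their coordinates to the parent. With these coordinates as reference points, all that matters about a remaining child is a short list of magnitudes (\Cref{lem:local}).

Several ingredients have precedents. Bukh and Matou\v{s}ek~\cite{BM}, building on work of Rosenthal, used fast-growing sequences and leading monomials to decide Ramsey-type statements about sequences of single real numbers. Rapidly growing coordinate ratios in vector sequences appear in the work of Bukh, Loh, and Nivasch~\cite{BLN} and of P\'or~\cite{Por}, and \Cref{claim:ratio} is a version of that phenomenon. The idea that a tuple is controlled by its magnitudes is inspired by Mennuni's description of invariant types in real closed fields~\cite{Mennuni}. Homogeneous tree-indexed families are standard in model theory~\cite{KKS}. We prove everything that we need about these notions.

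\section{Deciding Tree Systems}
\label{sec:systems}

For a linear order $I$, let $I^{\le h}$ be the set of words over $I$ of length at most $h$. We view these words as the \emph{nodes} of a tree whose root is the empty word. We write $|\nu|$ for the length (or \emph{depth}) of $\nu$, and $\nu|_j$ for its prefix of length $j$. Nodes are ordered lexicographically, with a prefix preceding its extensions.

Two tuples $(\nu_1,\dots,\nu_k)$ and $(\nu'_1,\dots,\nu'_k)$ have the same \emph{type} if $|\nu_i|=|\nu_i'|$ for all $i$ and the rule $\nu_i|_j\mapsto\nu'_i|_j$ defines an order-preserving bijection between their sets of prefixes. There are finitely many types of $k$-tuples, and all of them occur in $[k]^{\le h}$. An \emph{embedding} is a map between such trees that preserves the types of all tuples.

\begin{definition}
A \emph{tree system} of height $h$, dimension $d$, and arity $k$ consists of a formula $\varphi_\tau(y_1,\dots,y_k)$ for each type $\tau$ of $k$-tuples, where each $y_i$ has $d$ coordinates. A \emph{solution} on $I^{\le h}$ over a real closed field $F$ assigns some $a_\nu\in F^d$ to each node so that $\varphi_\tau(a_{\nu_1},\dots,a_{\nu_k})$ holds whenever $(\nu_1,\dots,\nu_k)$ has type $\tau$. The system is \emph{always solvable} if it has a solution on $[n]^{\le h}$ over $\RR$ for every $n$.
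\end{definition}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm:systems}
It is decidable whether a given tree system is always solvable.
\end{theorem}

\subsection{Homogeneous Solutions}

We begin with the Ramsey-type step.

\begin{lemma}
\label{lem:ramsey}
For all $h,k,n,c$ there is an $N$ with the following property. For every coloring of the $k$-tuples of nodes of $[N]^{\le h}$ with $c$ colors, there is an embedding $e\colon[n]^{\le h}\to[N]^{\le h}$ such that the color of $(e(\nu_1),\dots,e(\nu_k))$ depends only on the type of $(\nu_1,\dots,\nu_k)$.
\end{lemma}
\begin{proof}
Let $q=kh$. For a set $\{z_1<\dots<z_q\}\subseteq[N]$, substitute $z_j$ for the letter $j$ in each $k$-tuple of words of $[q]^{\le h}$, and give the set the list of resulting colors. If $N$ is large, Ramsey's theorem yields a set $H$ of size $|[n]^{\le h}|+q$ all of whose $q$-subsets receive the same list. Let $g$ map the nodes of $[n]^{\le h}$ in increasing order to the smallest elements of $H$. Then $e(\nu)=g(\nu|_1)g(\nu|_2)\cdots g(\nu)$ is an embedding.

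Consider two $k$-tuples of the same type. Their images use equally many letters, at most $q$, and correspond to each other under the increasing bijection between these letter sets. Pad both letter sets to size $q$ with the largest elements of $H$. The two images then arise from the same tuple of words of $[q]^{\le h}$, and so they have the same color.
\end{proof}

A \emph{family} $b$ over a real closed field $F$ assigns to each $\nu\in\QQ^{\le h}$ a tuple $b_\nu$ of \emph{entries} from $F$, whose length depends only on $|\nu|$. It is \emph{homogeneous} if any two tuples of nodes of the same type satisfy the same formulas in their entries. Let $\bar b_\nu=(b_{\nu|_0},\dots,b_\nu)$. Homogeneity is preserved if we delete coordinates, or if we append to the nodes $\nu$ of some level a definable function of $\bar b_\nu$. We say that $b$ \emph{generates a solution} if there are definable maps $f_0,\dots,f_h$ such that $a_\nu=f_{|\nu|}(\bar b_\nu)$ solves the system on $\QQ^{\le h}$.

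\begin{lemma}
\label{lem:homogeneous}
An always solvable system has a homogeneous solution on $\QQ^{\le h}$ over some real closed field.
\end{lemma}
\begin{proof}
Introduce a constant symbol for each entry. Write down the axioms of real closed fields, all constraints, and all equivalences required by homogeneity. A finite subset of these sentences mentions finitely many formulas and finitely many nodes, and we may identify the nodes with nodes of some $[n]^{\le h}$ while preserving types. Take a real solution on a sufficiently large tree and color its tuples by the truth values of these formulas, padding shorter tuples by repetition. By \Cref{lem:ramsey}, the finite subset is satisfiable. The lemma follows by compactness.
\end{proof}

\subsection{Scales}

Fix a real closed field $F$. An element is \emph{infinite} if it exceeds every integer. For infinite $x$ and $y$, we write $x\ll y$ if $x^n<y$ for all $n$. Incomparability under $\ll$ is an equivalence relation, and $\ll$ orders its classes linearly. For $x\ne0$, let $\|x\|=\max(|x|,1/|x|)$. The \emph{scale} $\scl(x)$ is the class of $\|x\|$ if $\|x\|$ is infinite, and is a new least element $0$ otherwise. For a subfield $K$, we let $\scl(K)$ be the set of scales of its nonzero elements.

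We have $\scl(x^n)=\scl(x)$ for all integers $n\neq0$. If $\scl(x)<\scl(y)$, then $\|x\|^2<\|y\|$, and hence
\begin{equation}
\label{eq:product}
\scl(xy)=\scl(y),\qquad\text{and}\qquad |xy|>1\iff|y|>1 .
\end{equation}
Two nonzero elements $y,y'$ are \emph{alike} if they have the same sign and the same scale and, in case this scale is nonzero, $|y|>1\iff|y'|>1$. A term of a finite sum of nonzero terms \emph{dominates} if its ratio to every other term has infinite absolute value. The sum then has the sign and the scale of that term.

\begin{observation}
\label{obs:compare}
Let $w_1,\dots,w_s$ and $w'_1,\dots,w'_s$ be nonzero, where $w_p$ and $w_p'$ have the same sign for each $p$. Suppose that for all $p<q$ we can write $w_q/w_p=my$ and $w'_q/w'_p=my'$, where $y,y'$ are alike and $\scl(m)\ne\scl(y)$. Then $\sum_p w_p$ and $\sum_p w'_p$ have the same sign.
\end{observation}
\begin{proof}
By~\eqref{eq:product}, both ratios have nonzero scale, and $|w_q|>|w_p|$ if and only if $|w'_q|>|w'_p|$. Thus the same index dominates in both sums.
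\end{proof}

\begin{lemma}
\label{lem:independent}
Let $K$ be a subfield of $F$, and let $t_1\ll\dots\ll t_m$ be infinite elements whose scales lie outside $\scl(K)$. Then $\scl(K(t_1,\dots,t_m))=\scl(K)\cup\{\scl(t_1),\dots,\scl(t_m)\}$. If $K=\QQ$, then the sign of a nonzero polynomial over $K$ at $(t_1,\dots,t_m)$ is that of its lexicographically leading coefficient, with the last variable being the most significant.
\end{lemma}
\begin{proof}
The ratio of two terms of a polynomial has the form $c\,t_1^{\alpha_1}\cdots t_m^{\alpha_m}$ with $c\in K\setminus\{0\}$ and $\alpha\ne0$. By~\eqref{eq:product}, its scale is the maximum of $\scl(c)$ and the scales $\scl(t_j)$ with $\alpha_j\neq0$, and so it is nonzero. Hence some term dominates, and for $K=\QQ$ it is the lexicographically leading one. A quotient of two nonzero polynomials therefore has the scale of a quotient of two terms, which lies in the stated set.
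\end{proof}

Next, we show that a tuple can be rebuilt from its scales well enough for any finite list of tests.

\begin{lemma}
\label{lem:compress}
Let $\theta(z,x)$ be a formula, and let $y_1,\dots,y_r$ be definable functions. Suppose that the tuples $z,x$ over $F$ satisfy $\theta$ and that no $y_j(z,x)$ is zero. Then there are definable maps $\enc$ and $\dec$ with the following properties.
\begin{enumerate}
\item The tuple $t=\enc(z,x)$ consists of some of the elements $\|y_j(z,x)\|$, exactly one for each nonzero scale that occurs among them.
\item The tuple $x'=\dec(z,t)$ satisfies $\theta(z,x')$, and $y_j(z,x')$ and $y_j(z,x)$ are alike for all $j$.
\end{enumerate}
The two maps depend only on $\theta$, the functions $y_j$, and the set of formulas satisfied by $(z,x)$.
\end{lemma}
\begin{proof}
For each nonzero scale, let $\enc$ select the first $j$ at which it occurs. Let $N$ be the least positive integer such that, at $(z,x)$, each $j$ satisfies either $\|y_j\|<N$, or $t_q<\|y_j\|^N$ and $\|y_j\|<t_q^N$ for the entry $t_q$ of the same scale. Let $\theta'(z,t,x)$ be the conjunction of $\theta$, these inequalities, and the sign conditions that hold for $y_j$ and for $|y_j|-1$. It is true at $(z,t,x)$. Let $\dec$ be a definable choice of $x$ in $\theta'$. Then $\theta'(z,t,x')$ holds, which implies the second property.
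\end{proof}

A coordinate of a family on a level $j\ge1$ is \emph{moving} if its entries are infinite and distinct siblings always have distinct scales in it. Such a level is \emph{pure} if all its coordinates are moving and the entries of each single node have pairwise distinct scales. For a node $\nu$, let $K_\nu$ be the field generated by the entries of all nodes that do not have $\nu$ as a prefix.

\begin{lemma}
\label{lem:separate}
In a homogeneous family, let $t$ be the entry of a node $\nu$ in a moving coordinate. Then $\scl(t)\notin\scl(K_\nu)$. In particular, entries of distinct nodes in moving coordinates have distinct scales.
\end{lemma}
\begin{proof}
Suppose that $x\in K_\nu$ has the scale of $t$, so that $t<\|x\|^N$ and $\|x\|<t^N$ for some $N$. The element $x$ is a rational function of the entries of a finite tuple $Z$ of nodes, none of which has $\nu$ as a prefix. Changing the last letter of $\nu$ by a sufficiently small amount gives a sibling $\nu'\ne\nu$ such that $(\nu,Z)$ and $(\nu',Z)$ have the same type. The corresponding entry $t'$ of $\nu'$ satisfies the same two inequalities. Hence $\scl(t')=\scl(t)$, a contradiction. For the last statement, note that among two distinct nodes at least one is not a prefix of the other.
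\end{proof}

\subsection{Reducing a Sequence of Siblings to Its Scales}

The next lemma plays the role that the block structure plays in~\cite{PA}. A sequence $(x_i)_{i\in\QQ}$ of tuples is \emph{homogeneous} if all of its increasing subsequences of the same finite length satisfy the same formulas. Intervals in this subsection are intervals of $\QQ$.

\begin{lemma}
\label{lem:local}
Let $(x_i)_{i\in\QQ}$ be a homogeneous sequence of tuples over $F$, and let $D\ge1$. There are a finite set $\Lambda\subseteq\QQ\setminus(0,1)$ and definable maps $\enc,\dec$ as follows. Put $z=(x_\lambda)_{\lambda\in\Lambda}$, and for $i\in(0,1)$ put $t_i=\enc(z,x_i)$ and $x'_i=\dec(z,t_i)$.
\begin{enumerate}[(a)]
\item The entries of $t_i$ are infinite and have pairwise distinct scales. Each coordinate of $t_i$ has distinct scales for distinct $i$.
\item Let $M$ be a subfield of $F$ that contains the entries of $z$, such that $\scl(M)$ contains the scale of no entry of $t_i$. Then every polynomial over $M$ of degree at most $D$ has the same sign at $x_i$ and at $x'_i$.
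\end{enumerate}
Moreover, $\Lambda$, $\enc$, and $\dec$ depend only on $D$ and on the formulas satisfied by the sequence.
\end{lemma}
\begin{proof}
Let $u(x)$ be the vector of all monomials in $x$ of degree at most $D$, including the constant~$1$. Put $u_i=u(x_i)$, let $W$ be the $F$-span of all $u_i$, and let $s=\dim W\geq 1$. Choose $s$ coordinates onto which $W$ projects bijectively, and let $\det$ denote the determinant in these coordinates. It is nonzero on some increasing $s$-tuple of vectors $u_i$. By homogeneity, after negating $\det$ if necessary, it is positive on all increasing $s$-tuples.

Fix rationals $\lambda_1<\dots<\lambda_s<0$ and $1<\mu_1<\dots<\mu_s$. Let $\Lambda$ consist of these numbers together with $0$ and $1$, and let $K=\QQ(z)$. For $p\in[s]$, define the polynomial
\[
e_p(x)=\det\bigl(u_{\lambda_1},\dots,u_{\lambda_{p-1}},\,u(x),\,u_{\mu_{p+1}},\dots,u_{\mu_s}\bigr)\in K[x].
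\]
We have $e_p(x_i)>0$ for all $i\in[0,1]$. The matrix $E=(e_p(x_{\lambda_q}))_{p,q}$ is triangular with positive diagonal, and hence invertible over $K$. The vectors $u_{\lambda_q}$ form a basis of $W$. If $u(x)=\sum_q\alpha_qu_{\lambda_q}$, then $(e_p(x))_p=E\alpha$. Consequently:
\begin{quote}
$(\ast)$ On the set of all $x$ with $u(x)\in W$, every monomial of degree at most $D$ agrees with a fixed $K$-linear combination of $e_1,\dots,e_s$.
\end{quote}
For $p<q$ and $i\in[0,1]$, write $r_i=r^{pq}_i=e_q(x_i)/e_p(x_i)$.

\begin{claim}
\label{claim:ratio}
The ratio $r_j/r_i$ is infinite whenever $0\le i<j\le1$.
\end{claim}
\begin{claimproof}
By taking products, it suffices to treat $q=p+1$. For $\alpha,\beta\in[\lambda_p,\mu_{p+1}]$, let
\[
\br{\alpha\beta}=\det\bigl(u_{\lambda_1},\dots,u_{\lambda_{p-1}},\,u_\alpha,u_\beta,\,u_{\mu_{p+2}},\dots,u_{\mu_s}\bigr),
\]
which is positive if $\alpha<\beta$. For $\alpha<\beta<\gamma<\delta$ in this interval, the three-term Grassmann--Pl\"ucker identity gives
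\[
\chi(\alpha,\beta,\gamma,\delta)\coloneqq\frac{\br{\alpha\gamma}\br{\beta\delta}}{\br{\alpha\beta}\br{\gamma\delta}}
=1+\frac{\br{\alpha\delta}\br{\beta\gamma}}{\br{\alpha\beta}\br{\gamma\delta}}>1 .
\]
With a fifth index $\varepsilon>\delta$ from the interval, we obtain
\[
\bigl(\chi(\alpha,\beta,\gamma,\delta)-1\bigr)\bigl(\chi(\beta,\gamma,\delta,\varepsilon)-1\bigr)
=\frac{\br{\alpha\delta}\br{\beta\varepsilon}}{\br{\alpha\beta}\br{\delta\varepsilon}}=\chi(\alpha,\beta,\delta,\varepsilon)>1 .
\]
Hence $\chi>2$ on some increasing quadruple, and by homogeneity on all of them. Since $r_i=\br{\lambda_p\, i}/\br{i\,\mu_{p+1}}$, it follows that $r_j/r_i=\chi(\lambda_p,i,j,\mu_{p+1})>2$ for all $i<j$. Inserting indices between $i$ and $j$ shows that $r_j/r_i>2^n$ for every $n$.
\end{claimproof}

\begin{claim}
\label{claim:scale}
On $(0,1)$, either $\scl(r_i/r_0)$ is strictly increasing in $i$, or $\scl(r_1/r_i)$ is strictly decreasing in $i$.
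\end{claim}
\begin{claimproof}
For $0\le i<j<l\le1$, consider the infinite elements $A=r_j/r_i$ and $B=r_l/r_j$. All indices $\lambda_1,\dots,\lambda_s,\mu_1,\dots,\mu_s$ lie outside $[0,1]$. By homogeneity, comparisons between powers of $A$ and $B$ therefore do not depend on the triple. If $A\ll B$, then the triple $(0,i,j)$ and~\eqref{eq:product} give $\scl(r_i/r_0)<\scl(r_j/r_0)$. If $B\ll A$, then the triple $(i,j,1)$ gives $\scl(r_1/r_j)<\scl(r_1/r_i)$.

Otherwise, there is an $N$ such that $A\le B^N$ and $B\le A^N$ for all triples. Let $L=N^2+1$, choose $i<j_0<\dots<j_L$, and put $A=r_{j_0}/r_i$ and $B=r_{j_L}/r_{j_0}$. For each $m\in[L]$, the triple $(i,j_{m-1},j_m)$ gives $(r_{j_m}/r_{j_{m-1}})^N\ge r_{j_{m-1}}/r_i\ge A$. Multiplying these inequalities yields $B^N\ge A^L>A^{N^2}\ge B^N$, a contradiction.
\end{claimproof}

For each $p<q$, choose $\kappa_{pq}\in\{r_0^{pq},r_1^{pq}\}\subseteq K$ according to \Cref{claim:scale}, and let
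\[
y_{pq}(z,x)=\frac{e_q(x)}{\kappa_{pq}\,e_p(x)} .
\]
By the two claims, the scale of $y_{pq}(z,x_i)$ is nonzero and strictly monotone in $i\in(0,1)$. Let $\theta(z,x)$ state that $u(x)$ is in the span of $u_{\lambda_1},\dots,u_{\lambda_s}$ and that all $e_p(x)$ are positive. Apply \Cref{lem:compress} to $\theta$ and the functions $y_{pq}$ at $(z,x_i)$. All $i\in(0,1)$ yield the same maps $\enc$ and $\dec$, by homogeneity. This proves~(a).

For~(b), let $P$ be a polynomial over $M$ of degree at most $D$. By $(\ast)$, there are $m_1,\dots,m_s\in M$ with $P(x)=\sum_pm_pe_p(x)$ for both $x=x_i$ and $x=x_i'$. Discard the terms with $m_p=0$. Each remaining term has the sign of $m_p$ at both points, and for $p<q$ we have
\[
\frac{m_qe_q(x)}{m_pe_p(x)}=\frac{m_q\kappa_{pq}}{m_p}\cdot y_{pq}(z,x).
\]
The first factor lies in $M$. The values of the second factor at the two points are alike and have the scale of an entry of $t_i$. Thus \Cref{obs:compare} applies. Finally, every choice in this proof can be made by looking only at which formulas the sequence satisfies.
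\end{proof}

\subsection{Purifying the Tree}

We now apply \Cref{lem:local} level by level. In the next two proofs we use the following consequence of Tarski's theorem. Let $b$ generate a solution via $f_0,\dots,f_h$. After substituting these maps, the constraint of a tuple of nodes is a Boolean combination of sign conditions on polynomials over $\QQ$, whose variables are the entries of the distinct prefixes of the tuple. These polynomials depend only on the type of the tuple. We call them the \emph{test polynomials}; up to renaming variables, there are finitely many.

\begin{lemma}
\label{lem:level}
Let $l\in[h]$. Suppose that some homogeneous family generates a solution and is pure on all levels greater than $l$. Then some homogeneous family generates a solution and is pure on all levels greater than or equal to $l$.
\end{lemma}
\begin{proof}
Let $b$ be the given family, and let $D\geq 1$ bound the degrees of its test polynomials. For each node $\eta$ of depth $l-1$, the sequence $(b_{\eta i})_{i\in\QQ}$ is homogeneous, and all these sequences satisfy the same formulas. \Cref{lem:local} hence provides one set $\Lambda$ and one pair of maps for all of them. Put $z_\eta=(b_{\eta\lambda})_{\lambda\in\Lambda}$. For $\nu=\eta i$ with $i\in(0,1)$, put $t_\nu=\enc(z_\eta,b_\nu)$ and $b'_\nu=\dec(z_\eta,t_\nu)$.

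Delete all nodes whose $l$-th letter lies outside $(0,1)$. Append $z_\eta$ to each node $\eta$ of depth $l-1$, and append $t_\nu$ and $b'_\nu$ to each remaining node $\nu$ of depth $l$. The resulting family $b^+$ is homogeneous. Indeed, each $\lambda\in\Lambda$ compares in the same way with all of $(0,1)$, so two tuples of remaining nodes of the same type still have the same type after the nodes $\eta\lambda$ are added to them. We identify $(0,1)$ with $\QQ$ by an order isomorphism. The levels greater than $l$ are still pure, and the coordinates of $t_\nu$ are moving by \Cref{lem:local}(a).

Fix a node $\nu$ of depth $l$, and let $M_\nu$ be the field generated by the entries in $b^+$ of all other nodes. It arises from $K_\nu$ by adjoining the entries of the proper descendants of $\nu$. By purity and \Cref{lem:separate}, these entries and the entries of $t_\nu$ have pairwise distinct scales, all outside $\scl(K_\nu)$. By \Cref{lem:independent}, applied to finitely many entries at a time, $\scl(M_\nu)$ contains the scale of no entry of $t_\nu$. Also, $M_\nu$ contains the entries of $z_\eta$ for the parent $\eta$ of $\nu$.

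Now consider a test polynomial evaluated on some tuple of nodes. Replace $b_\nu$ by $b'_\nu$ for the finitely many nodes $\nu$ of depth $l$ that it involves, one node at a time. At the step for $\nu$, all other arguments lie in $M_\nu$, whether or not they have already been replaced. By \Cref{lem:local}(b), no step changes the sign. Thus the maps $f_j$ still produce a solution when they are given $b'_\nu$ in place of $b_\nu$.

Since $b'_\nu=\dec(z_\eta,t_\nu)$, we may delete all coordinates of level $l$ except those of $t_\nu$. The remaining family is homogeneous, generates a solution, and is pure on level $l$.
\end{proof}

The root has no siblings and requires a separate argument.

\begin{lemma}
\label{lem:root}
If the system is always solvable, then a solution is generated by a homogeneous family whose entries, over all nodes, are infinite and have pairwise distinct scales.
\end{lemma}
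\begin{proof}
Start with \Cref{lem:homogeneous} and apply \Cref{lem:level} for $l=h,\dots,1$. By \Cref{lem:separate}, the entries of the non-root nodes now have pairwise distinct scales. These scales lie outside $\scl(\QQ(c))$, where $c$ is the tuple at the root.

Write each test polynomial as $\sum_\alpha P_\alpha(c)\,T^\alpha$, where $T$ lists its non-root variables. Let $\mathcal P$ be the finite set of all polynomials $P_\alpha$ that occur. Let $\theta(x)$ state that each member of $\mathcal P$ has the same sign at $x$ as at $c$. Apply \Cref{lem:compress}, with empty $z$, to $\theta$ and all quotients of two members of $\mathcal P$ that do not vanish at $c$. We obtain $t=\enc(c)$ and $c'=\dec(t)$.

The ratio of two nonzero terms of a test polynomial is $T^{\alpha-\beta}\cdot P_\alpha(c)/P_\beta(c)$ with $\alpha\neq\beta$. The first factor has the scale of a non-root entry, which differs from the scale of the second factor. By \Cref{obs:compare}, replacing $c$ by $c'$ changes the sign of no test polynomial. We may therefore store $t$ in place of $c$ at the root. Its entries lie in $\QQ(c)$, are infinite, and have pairwise distinct scales.
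\end{proof}

\subsection{Blueprints}

\begin{definition}
A \emph{blueprint} consists of the following finite data.
\begin{itemize}
\item Integers $m_0,\dots,m_h\ge0$. A \emph{slot} is a pair $(\nu,q)$ of a node $\nu$ and an index $q\in[m_{|\nu|}]$.
\item A table that specifies whether $(\nu,q)\prec(\nu',q')$ from $q$, $q'$, and the type of $(\nu,\nu')$.
\item Definable maps $f_0,\dots,f_h$, where $f_j$ has $m_0+\dots+m_j$ arguments and $d$ values.
\end{itemize}
A \emph{filling} of a finite tree assigns infinite elements $t_{\nu,q}$ of a real closed field to its slots so that $\prec$ implies $\ll$. The blueprint is \emph{valid} if $\prec$ is a strict linear order on the slots of $[3]^{\le h}$ and, for every filling $t$ of $[k]^{\le h}$, the tuples $a_\nu=f_{|\nu|}(\bar t_\nu)$ solve the system on $[k]^{\le h}$.
\end{definition}

\begin{lemma}
\label{lem:blueprint}
Validity of a blueprint is decidable. A tree system is always solvable if and only if it has a valid blueprint.
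\end{lemma}
\begin{proof}
The first condition of validity is a finite check. It implies that $\prec$ is a linear order on the slots of every $[n]^{\le h}$, because all types of triples occur in $[3]^{\le h}$. Each such tree then has a filling, in the real closure of a rational function field with a lexicographic order. By Tarski's theorem and \Cref{lem:independent}, whether a filling satisfies the constraint of a tuple can be computed from the order $\prec$ on the slots of its prefixes. The answer thus depends only on the type of the tuple, and not on the filling or the field. In particular, validity is decidable.

$(\Leftarrow)$: All types of $k$-tuples occur in $[k]^{\le h}$. Hence, for a valid blueprint, a filling of $[n]^{\le h}$ yields a solution over some real closed field. The existence of a solution on this finite tree is a single sentence, so it also holds over $\RR$.

$(\Rightarrow)$: Take the family from \Cref{lem:root} with its generating maps, and order the slots by applying $\ll$ to their entries. This is a linear order, and by homogeneity it is given by a table. The family restricts to a filling of $[k]^{\le h}$ that yields a solution. As shown above, every filling then does.
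\end{proof}

\begin{proof}[Proof of \Cref{thm:systems}]
We run two searches in parallel. The first looks for an $n$ such that there is no real solution on $[n]^{\le h}$. The second enumerates all blueprints and tests their validity; whether a formula defines a total map is decidable by Tarski's theorem. By \Cref{lem:blueprint}, exactly one of the searches succeeds.
\end{proof}

\section{A Metatheorem for Real SNP}
\label{sec:prune}

\thmmain*

Fix $\Phi$ and a tree code of height $h$; treedepth is a special case by \Cref{sec:prelim}. We call a $\Sigma$-tree $T$ \emph{positive} if $\St(T)$ satisfies $\Phi$, and \emph{negative} otherwise. Subtrees of positive trees are positive.

\subsection{Blow-Ups}

Let $R$ be a $\Sigma$-tree in which some non-root nodes are \emph{marked}. For a node $u$, let $l(u)$ be the number of marked nodes on the path from the root to $u$, including $u$. The \emph{blow-up} $R[n]$ has the nodes $(u,\nu)$ with $u\in R$ and $\nu\in[n]^{l(u)}$. The node $(u,\nu)$ has the label of $u$. Its parent is $(u',\nu|_{l(u')})$, where $u'$ is the parent of $u$. In other words, each marked branch is copied $n$ times, recursively.

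\begin{lemma}
\label{lem:blowup}
Given $R$, one can decide whether $R[n]$ is positive for every $n$.
\end{lemma}
\begin{proof}
Consider a tuple $((u_1,\nu_1),\dots,(u_r,\nu_r))$ of elements of $\St(R[n])$. Call $u_1,\dots,u_r$, together with the type of $(\nu_1,\dots,\nu_r)$, its \emph{profile}. The profile determines the smallest subtree containing the tuple, up to isomorphism, and hence all equalities and input atoms on the tuple. A \emph{uniform choice} is a table that specifies each guessed relation as a function of the profile. There are finitely many uniform choices.

Each uniform choice defines a tree system of arity $k+1$. Let $a_\nu$ collect the vectors $X(u,\nu)$ for all $u$ with $l(u)=|\nu|$, let the root additionally hold $c$, and pad to a common dimension. For a $k$-tuple of elements, the profile now fixes all atoms of $\psi$. What remains of $\psi$ is a formula in the root tuple and $a_{\nu_1},\dots,a_{\nu_k}$. We impose on the root together with $(\nu_1,\dots,\nu_k)$ the conjunction of these formulas over all admissible $u_1,\dots,u_k$. The real solutions on $[n]^{\le h}$ then correspond to the witnesses for $\St(R[n])\models\Phi$ whose relations follow the uniform choice.

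We claim that all $R[n]$ are positive if and only if one of these systems is always solvable. One direction is immediate. For the other, fix $n$ and take a witness for $R[N]$, where $N$ is large. Color each $k$-tuple of nodes of $[N]^{\le h}$ by the truth values of all guessed atoms on the elements $(u,\nu_i)$, for $u\in R$ and $i\in[k]$. \Cref{lem:ramsey} gives an embedding $e$, and $(u,\nu)\mapsto(u,e(\nu))$ embeds $R[n]$ into $R[N]$. Along this map, the witness restricts to one for $R[n]$ that follows a uniform choice. Some uniform choice occurs for infinitely many $n$, and its system is always solvable. The lemma now follows from \Cref{thm:systems}.
\end{proof}

\subsection{Finding a Safe Threshold}

For $m\ge1$, we obtain $\red_m(T)\le T$ by processing $T$ from the leaves upwards. At each node, we group the children by the isomorphism type of their already reduced branches, and keep only $m$ branches from each larger group. A tree is \emph{$m$-reduced} if no group has more than $m$ members. There are finitely many such trees, and they can be listed. In an $m$-reduced tree, we mark the members of all groups of size exactly $m$.

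\begin{lemma}
\label{lem:sandwich}
Let $R$ be an $m$-reduced tree.
\begin{enumerate}[(a)]
\item If $R=\red_m(T)$ and $n\ge|T|$, then $T\le R[n]$.
\item If $U\le R[n]$ and $|U|\le m$, then $U\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the height and treat each group of children of the root separately. For~(a), every branch $B$ of $T$ at a child of the root embeds into $\red_m(B)[n]$ by induction. A group with fewer than $m$ members survives entirely. For any other group, $R[n]$ contains at least $n$ copies of $\red_m(B)[n]$, which is enough for all of its members.

For~(b), every branch of $U$ at a child of the root lies in the blow-up of a branch of $R$, and it embeds into that branch by induction. An unmarked branch has only one copy in $R[n]$. From a marked group, $U$ uses at most $m$ copies, and we send them to distinct members of the group.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
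Call $m$ \emph{safe} if, for every positive $m$-reduced tree $R$, all blow-ups $R[n]$ are positive. By \Cref{lem:blowup}, we can decide whether a given $m$ is safe.

A safe value exists. By well-quasi-ordering, there are only finitely many $\le$-minimal negative trees up to isomorphism; let $m$ bound their sizes. If some $R[n]$ is negative, then it has a negative subtree $U$ with at most $m$ nodes. By \Cref{lem:sandwich}(b) we have $U\le R$, and so $R$ is negative.

We test $m=1,2,\dots$ until we find a safe value, and output the maximum size $N$ of an $m$-reduced tree. Let $T$ be any tree and let $R=\red_m(T)$. If all induced substructures of $\St(T)$ with at most $N$ elements satisfy $\Phi$, then $R$ is positive. By safety and \Cref{lem:sandwich}(a), so is $T$. The converse holds because $\Phi$ is preserved under induced substructures.
\end{proof}

\coralg*
\begin{proof}
A depth-first search yields an elimination forest of depth $h\le 2^{\td(\St)}$, and hence a tree decomposition of width less than $h$. Compute $N$ by \Cref{thm:main}. List all structures with at most $N$ elements that violate $\Phi$, and write a first-order sentence that forbids them as induced substructures. It is equivalent to $\Phi$ on all structures of treedepth at most $h$. This includes every expansion of $\St$ by unary relations, since these do not affect the Gaifman graph. On tree decompositions of bounded width, monadic second-order formulas can be evaluated in linear time, and linear functions of the sizes of their free set variables can be optimized in linear time. In both cases, the dependence on the formula and the width is computable~\cite{ALS,Courcelle}.
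\end{proof}

\section{Applications}
\label{sec:apps}

\subsection{Geometric Thickness and RAC Drawings}

\begin{theorem}
\label{thm:gt}
The geometric thickness of a graph $G$ can be computed in time $f(\td(G))\cdot|V(G)|$ for a computable function $f$.
\end{theorem}
\begin{proof}
To express geometric thickness at most $\ell$, guess positions $X(v)\in\RR^2$ and symmetric binary relations $S_1,\dots,S_\ell$. Require that the positions are distinct, that no vertex lies in the interior of an edge, that each edge belongs to some $S_j$, and that no two edges of the same $S_j$ cross. Each condition involves at most four vertices. The geometric thickness of a graph of treewidth $w$ is at most $\lceil w/2\rceil$~\cite{DW}, so it suffices to apply \Cref{cor:alg} for $\ell\le\td(G)$. Note that $G$ has at most $\td(G)\cdot|V(G)|$ edges.
\end{proof}

In a RAC drawing, vertices are distinct points and edges are simple polylines that contain no vertex in their interior. Two edges may meet only in a common endpoint or orthogonally at points interior to one segment of each. Brand et al.~\cite{Brand} study the following problem, which includes $0$-, $1$-, and $2$-bend RAC drawability.

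\probdef{Bend-Restricted RAC Drawing}{A graph $G$, an integer $b\ge0$, and a map $\beta\colon E(G)\to\{0,1,2,3\}$.}{Does $G$ have a RAC drawing with at most $b$ bends in total and at most $\beta(e)$ bends on each edge $e$?}

\begin{theorem}
\label{thm:rac}
\textsc{Bend-Restricted RAC Drawing} can be solved in time $f(\td(G))\cdot|V(G)|$ for a computable function $f$.
\end{theorem}
\begin{proof}
Orient the edges arbitrarily and form the structure with universe $V(G)\cup E(G)$. Two binary relations link each edge to its tail and its head, and unary relations record the vertices and the values of $\beta$. Attaching each edge below its deeper endpoint shows that the treedepth is at most $\td(G)+1$.

Let $U_j$, for $j\in[3]$, stand for the set of edges with exactly $j$ bends. Our sentence states that these are disjoint sets of edges that respect $\beta$. It guesses a point for each vertex and three points for each edge, of which an edge in $U_j$ uses the first $j$ as its bends. Every requirement on a RAC drawing concerns at most two edges and four vertices, and it is a formula in their coordinates. By \Cref{cor:alg}, we can minimize $|U_1|+2|U_2|+3|U_3|$ and compare the result with $b$.
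\end{proof}

\subsection{The Obstacle Number}

Consider a straight-line drawing of $G$ with no three vertices on a line. Its \emph{faces} are the connected components of its complement, and a \emph{non-edge} is the segment between two non-adjacent vertices. The obstacle number of $G$ is at most $\ell$ if and only if, in some such drawing, there are at most $\ell$ faces whose union meets every non-edge~\cite{Balko}. Faces can have unbounded complexity, so it is not immediate that this property belongs to real SNP. We use the parity criterion for separating two points in the plane, which is known from work on point separation~\cite{CG}.

\begin{lemma}
\label{lem:obs-sentence}
For each $\ell$, one can compute a real SNP sentence stating that the obstacle number is at most $\ell$.
\end{lemma}
\begin{proof}
The sentence guesses the vertex positions and points $o_1,\dots,o_\ell$, one for each chosen face. It requires that the vertices are distinct and that no three are collinear. For each non-edge $uv$ with midpoint $w$ and each $j$, it further requires that $w$ and $o_j$ lie off the drawing, that neither $uv$ nor $o_jw$ contains a crossing of two edges, and that $o_jw$ contains no vertex. These requirements can be met by a small generic perturbation. Such a perturbation is harmless, since inside each chosen face we can fix a compact connected set whose interior contains $o_j$ and meets all non-edges that meet the face.

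Using $\ell$ binary relations, we assign an index $j$ to each ordered non-adjacent pair $(u,v)$. It remains to express that $uv$ meets the face of $o_j$. A $4$-ary relation specifies a set $L=L_{uv}$ of edges, and a ternary relation specifies a map $C=C_{uv}\colon V(G)\to\mathbb Z_2$. For a subsegment $\xi$ of an edge $e$, let $\pi(\xi)\in\mathbb Z_2$ be the number of true statements among ``$\xi$ meets $o_jw$'' and ``$e\in L$ and $\xi$ meets the interior of $uv$''. We require the following.
\begin{enumerate}[(i)]
\item All edges of $L$ cross $uv$, and they do so on the same side of $w$. Every edge that crosses $uv$ between $w$ and an edge of $L$ belongs to $L$.
\item We have $C(x)+C(y)=\pi(xy)$ for every edge $xy$. We have $C(x)+C(x')=\pi(xz)+\pi(x'z)$ whenever two edges $xy$ and $x'y'$ cross in a point $z$.
\end{enumerate}
Each condition involves at most six vertices and is a formula in their positions and $o_j$.

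Condition~(i) holds if and only if $L$ is the set of edges crossing $wp$, for some point $p$ of $uv$ that lies off the drawing. Let $\omega$ be the path from $o_j$ via $w$ to $p$. Let $\Gamma$ be the plane graph obtained by turning all crossings into vertices. The path $\omega$ avoids the vertices of $\Gamma$, and $\pi$ counts its crossings with each edge of $\Gamma$ modulo $2$.

Condition~(ii) says precisely that $C$ extends to all vertices of $\Gamma$ so that its difference along each edge of $\Gamma$ is given by $\pi$. Such a map exists if and only if every cycle of $\Gamma$ crosses $\omega$ an even number of times. By the Jordan curve theorem, this means that no cycle of $\Gamma$ separates $o_j$ from $p$. Any two distinct faces of a plane graph are separated by a cycle, so this is equivalent to $p$ lying in the face of $o_j$.
\end{proof}

To remove $\ell$ from the parameterization, we bound it in terms of the treedepth.

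\begin{lemma}
\label{lem:obs-bound}
Every graph of treedepth $h$ has obstacle number at most $4^h$.
\end{lemma}
\begin{proof}
Fix an elimination forest of depth $h$. The \emph{class} of a vertex is determined by its depth and the depths of its neighbors among its ancestors. There are fewer than $2^h$ classes, and each is an independent set. Let $A$ and $B$ be distinct classes, where $B$ is at least as deep as $A$. Then either there are no edges between them, or $a\in A$ and $b\in B$ are adjacent exactly when $a$ is an ancestor of $b$.

Identify the vertices with $1,\dots,n$. For a vertex $v$ with root path $v_1,\dots,v_p=v$, let $x(v)=\sum_{j}v_j(4n)^{-j}$. The terms after the $j$-th sum to at most $(4n)^{-j}/3$. Hence, if $a$ has depth $p$ and $b\neq a$ has depth at least $p$, then
\begin{equation}
\label{eq:gap}
\begin{aligned}
|x(b)-x(a)|&\le\tfrac13(4n)^{-p}&&\text{if $a$ is an ancestor of $b$,}\\
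|x(b)-x(a)|&\ge\tfrac23(4n)^{-p}&&\text{otherwise.}
\end{aligned}
\end{equation}
Choose algebraically independent reals $\theta_A$, one for each class, and consider the chords between the points $(\theta_A,\theta_A^2)$ of the standard parabola. The midpoint of the chord for $A,B$ lies on no other chord. Let $\sigma_{AB}$ be a short vertical segment centered at this midpoint that avoids the other chords and the parabola. For a sufficiently small $\delta>0$, place each $v\in A$ on the parabola at abscissa $\theta_A+\delta x(v)$. Then every segment between $A$ and $B$ crosses $\sigma_{AB}$, and no edge between other classes meets it.

Put $\xi=(\theta_A+\theta_B)/2$ and $w=(\theta_B-\theta_A)/2\ne0$. The segment between $a\in A$ and $b\in B$ crosses $\sigma_{AB}$ at height
\[
\xi^2+(w-\delta x(a))(w+\delta x(b))=\xi^2+w^2+\delta w\,(x(b)-x(a))+\mathcal O(\delta^2).
\]
By~\eqref{eq:gap}, for small $\delta$, each non-edge between $A$ and $B$ crosses $\sigma_{AB}$ above all edges or below all edges. These non-edges are therefore met by at most two faces.

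Finally, consider a non-edge $aa'$ inside a class. The class occupies a contiguous arc of the parabola and spans no edge. Thus no edge leaves $a$ in the angle between $aa'$ and the tangent ray at $a$ that points towards the side of $a'$. As the vertices are in strictly convex position, the points of $aa'$ close to $a$ lie in the unbounded face. In total, we use at most $1+2\binom{2^h-1}{2}\le4^h$ faces.
\end{proof}

Applying \Cref{cor:alg} to the sentences of \Cref{lem:obs-sentence} for $\ell\le4^{\td(G)}$ yields:

\begin{theorem}
\label{thm:obs}
The obstacle number of a graph $G$ can be computed in time $f(\td(G))\cdot|V(G)|$ for a computable function $f$.
\end{theorem}

\subsection{Further Problems}

\begin{corollary}
\label{cor:more}
The following problems are fixed-parameter tractable.
\begin{enumerate}
\item Deciding whether $G$ has a straight-line drawing with at most $k$ crossings per edge, parameterized by $\td(G)+k$.
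\item Deciding whether $k$ graphs on a common vertex set have planar straight-line drawings with the same vertex positions, parameterized by $k$ plus the treedepth of their union.
\item Recognizing any graph class that is defined by a fixed formula for adjacency between points of $\RR^d$, such as segment or disk intersection graphs, parameterized by $\td(G)$.
\item Deleting a minimum number of vertices or edges so as to obtain a graph of geometric thickness at most $\ell$ or a straight-line RAC graph, parameterized by $\td(G)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first three properties are universal conditions on tuples of $2k+4$, four, and two vertices, respectively. For the last one, use the structure from the proof of \Cref{thm:rac}, let a unary relation mark the deleted elements, and impose the drawing conditions on the rest. As in \Cref{thm:gt}, we may assume that $\ell\le\td(G)$. In each case, \Cref{cor:alg} applies.
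\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that Ramsey Pruning extends from combinatorial solutions to solutions with real coordinates. On graphs of bounded treedepth, this gives one algorithm for a range of drawing and representation problems that previously required separate arguments even for the vertex cover number. We leave the following questions open.
\begin{enumerate}
\item How does the running time depend on the treedepth? Our searches for a blueprint and for a safe threshold terminate, but give no explicit bound. Vertex integrity is a natural first case.
\item Does \Cref{thm:main} remain true if sentences may guess real numbers for all \emph{pairs} of elements? Our proof uses that each guessed number belongs to a single node of the tree.
\item Do graphs of bounded treedepth admit drawings of optimal geometric thickness whose coordinates have polynomially many bits? A blueprint describes a drawing symbolically, but substituting rapidly growing numbers into its slots can require exponentially many bits.
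\end{enumerate}

\end{document}
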